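\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, mathtools}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\tsp}[1]{\operatorname{TSP}(#1)}
\newcommand{\rb}[1]{\operatorname{RB}(#1)}
\newcommand{\SEP}{\mathrm{SEP}}
\newcommand{\LAM}{\mathrm{LAM}}
\newcommand{\Dis}{\operatorname{Dis}}
\newcommand{\Las}{\operatorname{Las}}
\newcommand{\LB}{\operatorname{LB}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Random Euclidean TSP instances are hard for\\ branch-and-cut, even with all comb inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Random Euclidean TSP instances are hard for branch-and-cut}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that, for $n$ random points in the unit cube of any dimension $d\ge 2$, the subtour relaxation of the TSP keeps an integrality gap of $1+\eps$ after \emph{all} comb, clique tree, bipartition, path, and star inequalities are added. This was previously known for combs of bounded size. The gap survives any fixed number of further rounds of Chv\'atal--Gomory, split, and bounded-size local cuts, followed by any fixed level of the Lasserre hierarchy. Even with this relaxation at every node, branching on edges and on subtour constraints requires $2^{\Omega(n)}$ nodes with high probability, which is tight.
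\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a complete graph on $n$ vertices with edge costs $c$, and let $\tsp{G}$ be the length of an optimal tour. Branch-and-cut solvers start from the linear program (LP) of Dantzig, Fulkerson, and Johnson~\cite{dfj}:
\begin{subequations}\label{lp}
\begin{align}
\min~ & \sum_{e\in E} c_e x_e\\
\text{s.t.}~ & x(\delta(v))=2 && \forall v\in V\label{deg}\\
& x(\delta(S))\ge 2 && \forall\, \emptyset\ne S\subsetneq V\label{sec}\\
& 0\le x_e\le 1 && \forall e\in E.
\end{align}
\end{subequations}
We say that $S$ \emph{splits} a set $A$ if both $A\cap S$ and $A\setminus S$ are nonempty. An edge \emph{crosses} $S$ if $S$ splits it, and $x(\delta(S))$ is the total weight of these edges. The inequalities~\eqref{sec} are the subtour elimination constraints (SECs), and $\SEP$ is the feasible region of~\eqref{lp}. A \emph{2-factor} is an edge set in which every vertex has degree two; we identify it with its incidence vector.

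A solver such as Concorde~\cite{abcc} tightens this LP with cutting planes, notably comb inequalities, and then branches. It branches either on an edge ($x_e=1$ or $x_e=0$) or on a vertex set ($x(\delta(S))=2$ or $x(\delta(S))\ge 4$). By~\eqref{deg}, the first rule is the case $|S|=2$ of the second. The leaves of the search tree thus form a cover in the sense of Definition~\ref{def:cover}.

\begin{definition}\label{def:cover}
A branching constraint has the form $x(\delta(S))=2$ or $x(\delta(S))\ge 4$, where $\emptyset\ne S\subsetneq V$. A subproblem is a set of branching constraints. A cover is a family of subproblems such that every tour satisfies at least one of them.
\end{definition}

This approach works well on \emph{random instances}, in which $V$ consists of $n$ independent uniform points of $[0,1]^d$ and costs are Euclidean distances. In the plane, Hoos and St\"utzle~\cite{hs} found that Concorde's median running time fits a curve of the form $a\cdot b^{\sqrt n}$. Goemans and Bertsimas~\cite{gb} asked whether~\eqref{lp} is asymptotically tight on random instances. Frieze and Pegden~\cite{fp} showed that it is not, and that branch-and-bound based on~\eqref{lp} takes time $e^{\Omega(n/\log^6 n)}$. Pegden and Sevekari~\cite{ps} showed that a constant-factor gap persists when combs on a bounded number of vertices are added, with a time bound of $e^{\Omega(n/\operatorname{polylog} n)}$. For combs on $O(\log n/\log\log n)$ vertices, they obtained the time bound $e^{\Omega(\sqrt n)}$. Their fractional solutions are designed so that every violated comb is large, but solvers do use large combs. This left open whether the full class of comb inequalities closes the gap asymptotically, and whether it allows for small search trees.

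{\bf Our contributions.} We answer both questions in the negative, for a much stronger relaxation. Section~\ref{sec:rb} gives the \emph{Roller Bearing} construction and finds linearly many copies of it in a random instance. Section~\ref{sec:cuts} proves that a gap of $1+\eps$ remains after adding all comb, clique tree, bipartition, path, and star inequalities, then any fixed number of rounds of disjunctive cuts with boundedly many terms, and then any fixed level of the Lasserre hierarchy (Theorem~\ref{thm:gap}). Section~\ref{sec:branch} proves that, under this relaxation, every cover that certifies a lower bound above $(1-\eps)\tsp{G}$ has $2^{\Omega(n)}$ members (Theorem~\ref{thm:branch}). This is tight, and it improves the bound of~\cite{fp} even when no cuts are added. By contrast, Euclidean instances can be solved in time $2^{O(n^{1-1/d})}$ by other means~\cite{bbkk}.

The main idea comes from the Ball Bearing instances of Vercesi and Buchanan~\cite{vb}, which require exponentially many SECs. They take a planar non-Hamiltonian graph with exponentially many two-cycle 2-factors, and use a coin embedding to make all of these cheaper than any tour. We show that, in a modified graph, averages of such 2-factors survive many kinds of cuts. Related families of 2-factors underlie the worst-case bounds of Chv\'atal, Cook, and Hartmann~\cite{cch}, Kaibel and Weltge~\cite{kw}, and Dey, Dubey, and Molinaro~\cite{ddm}. The method of modifying an optimal tour at isolated copies of a gadget is due to Frieze and Pegden~\cite{fp}, whose gadget also has two rings, with two vertices between them.

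\section{Roller Bearing Construction}\label{sec:rb}

The Roller Bearing graph $\rb{k}$ has two concentric cycles, the inner and outer \emph{rings}. Each ring has $4k$ vertex-disjoint edges called \emph{slots}, and consecutive slots are separated by one vertex of degree two, called a \emph{spacer}. Between the rings lie $2k$ \emph{cells}, in cyclic order, as in Fig.~\ref{fig:cell}. A cell has three \emph{balls} $u,v,w$ and the edges $uv$ and $vw$. It uses three consecutive slots of one ring, called its \emph{sockets}: each ball $b$ is joined to both ends of its own socket $s_bs'_b$. It also uses one slot $aa'$ of the other ring, with the edges $au,av,va',wa'$. Every slot belongs to one cell.

The cells are paired into $k$ \emph{blocks}. The first cell of a block has its sockets on the inner ring, and the second has them on the outer ring. The graph $\rb{k}$ is planar and has $30k$ vertices.

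\begin{figure}[ht]
\centering
\newcommand{\cell}[2]{%
\begin{tikzpicture}[x=0.38cm,y=0.55cm]
\coordinate (u) at (1.5,1.5); \coordinate (v) at (4.5,1.5); \coordinate (w) at (7.5,1.5);
\coordinate (a) at (3,3); \coordinate (b) at (6,3);
\draw[black!30] (0,0)--(9,0) (0,3)--(9,3) (u)--(w) (u)--(a)--(v)--(b)--(w)
 (1,0)--(u)--(2,0) (4,0)--(v)--(5,0) (7,0)--(w)--(8,0);
\draw[line width=1.3pt] #1;
\foreach \i in {0,...,9} \fill (\i,0) circle (1.7pt);
\foreach \i in {0,3,6,9} \fill (\i,3) circle (1.7pt);
\foreach \i in {u,v,w} \fill (\i) circle (1.7pt);
\node[left] at (u) {$u$}; \node[above=2pt] at (v) {$v$}; \node[right] at (w) {$w$};
\node[above] at (a) {$a$}; \node[above] at (b) {$a'$};
\node at (4.5,-0.9) {state #2};
\end{tikzpicture}}
\cell{(0,3)--(9,3) (0,0)--(1,0)--(u)--(2,0)--(4,0)--(v)--(5,0)--(7,0)--(w)--(8,0)--(9,0)}{0}\hfill
\cell{(0,3)--(a)--(u)--(v)--(b)--(9,3) (0,0)--(7,0)--(w)--(8,0)--(9,0)}{1}\hfill
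\cell{(0,3)--(a)--(v)--(w)--(b)--(9,3) (0,0)--(1,0)--(u)--(2,0)--(9,0)}{2}
\caption{A cell in its three states, with the sockets at the bottom.}
\label{fig:cell}
\end{figure}

A cell has three \emph{states} $0,1,2$, in which one travels from $a$ to $a'$ along $aa'$, $auva'$, or $avwa'$, respectively. Each ball $b$ off this path is visited by replacing $s_bs'_b$ with $s_bbs'_b$. For $z\in\Z_3^k$, let $F_z$ be the 2-factor that puts both cells of block $i$ in state $z_i$. It has two cycles, one along each ring. The first lemma follows the argument given for Ball Bearing graphs in~\cite{vb}.

\begin{lemma}\label{lem:nonham}
The graph $\rb{k}$ is not Hamiltonian.
\end{lemma}

\begin{proof}
Let $F$ be a 2-factor. It contains both edges at every spacer. So, for each ball $b$, it contains exactly one of $s_bs'_b$ and $s_bb$, and exactly one of $s_bs'_b$ and $s'_bb$. Hence $F$ joins $b$ to both ends of its socket or to neither. Assign $b$ to the ring of its socket in the first case, and to the other ring in the second. Assign each ring vertex to its own ring. No edge of $F$ joins vertices assigned to different rings, so $F$ is disconnected. \qed
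\end{proof}

A \emph{bearing} is a copy of $\rb{k}$ from which one spacer $o$ of the outer ring has been deleted. The two neighbors of $o$ are its \emph{ports}. Within a bearing, $F_z$ consists of the inner cycle and a path between the ports.

The next lemma is the reason for letting balls travel in pairs. A set family is \emph{laminar} if any two members are nested or disjoint. Fix a laminar family $\cH$, a vertex subset $U$ of a bearing, and one of the two rings. Let $W_z$ be the set of vertices of the bearing that lie on the cycle of $F_z$ along this ring. We say that $z$ is \emph{carved} from $U$ if $W_z$ is obtained from $U$ by removing some members of $\cH$, none of which is crossed by an edge of $F_z$ with both ends in $U$.

\begin{lemma}\label{lem:carve}
For fixed $\cH$, $U$, and ring, the carved vectors take at most two values in each coordinate.
\end{lemma}

\begin{proof}
Suppose that they take all three values in coordinate $i$, and consider the cell of block $i$ whose sockets are on the chosen ring. State 0 shows that $u,v,w\in U$. In state 1, we have $w\in W_z$ and $v\notin W_z$, so some removed set $H_1$ contains $v$ but not $w$. The edge $uv\in F_z$ does not cross $H_1$, so $u\in H_1$. In the same way, state 2 gives $H_2\in\cH$ that contains $v$ and $w$ but not $u$. These sets are neither nested nor disjoint. \qed
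\end{proof}

\subsection{Planar Embeddings}

A \emph{necklace} is a cyclic sequence of bearings in which the second port of each is joined to the first port of the next by an edge called a \emph{link}. A \emph{standard} 2-factor of a necklace consists of all links and, in each bearing, the edges of some $F_z$. The vector $z$ may vary between bearings. We need the saving over a tour to be large relative to the diameter, so that it will not matter how a tour of a larger instance enters and leaves.

\begin{lemma}\label{lem:embed}
For all $k\ge1$ and $\lambda>0$, the vertices of some necklace can be placed at distinct points in the plane, forming a set $Y$, so that every standard 2-factor $F$ has $\tsp{Y}-c(F)>\lambda\operatorname{diam}(Y)$.
\end{lemma}

\begin{proof}
By the Koebe--Andreev--Thurston theorem~\cite[Ch.~5]{lovasz}, the vertices of $\rb{k}$ can be represented by closed disks (coins) with disjoint interiors, such that two coins touch if and only if their vertices are adjacent. Invert in the boundary circle of coin $o$. The coins of the bearing now lie inside this circle, and only the two ports touch it, at distinct points. A M\"obius automorphism of the disk moves these to any two prescribed distinct points of the circle.

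For even $L$, center unit disks at the points of $\{2,4,\dots,2L\}^2$, and order them along a Hamiltonian cycle of this grid. Place a bearing in each disk, with its ports touching the boundary where the disk touches its predecessor and its successor. Translates of 12 fixed layouts suffice. The tangency graph of all the coins is a necklace. Let $Y$ be the set of their centers, so $\operatorname{diam}(Y)<3L$.

Let $r_v$ be the radius of coin $v$, and call $c_{uv}-r_u-r_v$ the \emph{excess} of $uv$. Necklace edges have excess zero. All other pairs have excess at least some $g>0$ that does not depend on $L$. Indeed, pairs in the same or touching unit disks come in finitely many shapes, and non-touching unit disks are at least $2\sqrt2-2$ apart.

A 2-factor costs $2\sum_v r_v$ plus its total excess, which is zero if it is standard. A tour has an edge of positive excess incident to every bearing. Otherwise it would leave some bearing only by its two links and traverse it by a Hamiltonian path of bearing edges between the ports, contrary to Lemma~\ref{lem:nonham}. Thus $\tsp{Y}-c(F)\ge gL^2/2$, and any even $L\ge 6\lambda/g$ works. \qed
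\end{proof}

\subsection{Random Instances}

From now on, we scale a random instance by the factor $10n^{1/d}$. Any $n$ points of $[0,1]^d$ have a tour of length $O(n^{1-1/d})$~\cite{few}, so after scaling
\begin{equation}\label{few}
\tsp{G}\le C_d\,n
\end{equation}
for a constant $C_d$. The next proposition follows the approach of Frieze and Pegden~\cite{fp}.

\begin{proposition}\label{prop:plant}
For all $d\ge2$ and $k\ge1$, there are a necklace on $\sigma$ vertices and a constant $\gamma>0$ such that, for large $n$, the following holds with probability at least $1-e^{-\gamma n}$. The instance has $m\ge\gamma n$ disjoint clusters $Y_1,\dots,Y_m\subset V$ of diameter less than one, each carrying a copy of the necklace with a distinguished link $a_ia'_i$. Moreover, there is an edge set $\Phi$, with no edge inside a cluster, such that:
\begin{enumerate}
\item[(i)] adding to $\Phi$ any Hamiltonian $a_i$--$a'_i$ path of each complete graph $G[Y_i]$ gives a tour;
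\item[(ii)] adding to $\Phi$ any standard 2-factor of each cluster, without the link $a_ia'_i$, gives a 2-factor of cost at most $\tsp{G}-m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $Y$ from Lemma~\ref{lem:embed} with $\lambda=3^{d+1}+3$, and let $\sigma=|Y|$. Scale $Y$ so that, for all standard $F$,
\begin{equation}\label{saving}
\operatorname{diam}(Y)<1\quad\text{and}\quad \tsp{Y}-c(F)>3^{d+1}+3.
\end{equation}
Choose $0<\eta<1$ so that the $\eta$-neighborhoods in $\mathbb{R}^d$ of the points of $Y$ are disjoint, and so that~\eqref{saving} persists when each point moves within its neighborhood.

Pack $\lfloor n^{1/d}\rfloor^d$ cubes of side 10 into the scaled unit cube. In each, place a translate of $Y$ with one point at the center. Call the cube \emph{good} if it has one sample point in each of the $\sigma$ neighborhoods and no other sample points. This has probability
\[
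n(n-1)\cdots(n-\sigma+1)\,(\theta/n)^{\sigma}(1-1/n)^{n-\sigma}\longrightarrow \theta^\sigma/e,
\]
where $10^d\theta$ is the volume of one neighborhood. Moving one sample point changes the number of good cubes by at most two. By McDiarmid's inequality~\cite{mcd}, this number falls $r$ below its mean with probability at most $e^{-r^2/(2n)}$, which gives $\gamma$. The clusters are the point sets of the good cubes. Let $o_i\in Y_i$ be the point within $\eta$ of the center. Every vertex outside $Y_i$ is at distance more than 4 from $o_i$.

Orient an optimal tour. We claim that it enters $Y_i$ at most $3^d$ times. Let $(u,v)$ and $(u',v')$ be two entering edges, and suppose that $u$ and $u'$ subtend an angle of at most $60^\circ$ at $o_i$. Then $c_{uu'}\le\max\{c_{uo_i},c_{u'o_i}\}$. Replacing the two edges by $uu'$ and $vv'$ gives a tour and changes the cost by at most $3-\min\{c_{uo_i},c_{u'o_i}\}<0$, a contradiction. So the unit vectors from $o_i$ toward the tails of the entering edges are pairwise more than one apart. By comparing volumes, there are at most $3^d$ of them.

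The tour therefore meets $Y_i$ in at most $3^d$ paths, whose total length is at least $\tsp{Y_i}-3^d$. Move all points of each $Y_i$ to $o_i$. This removes the length of these paths and adds at most $2\cdot3^d$ per cluster on the other edges. Shortcut the resulting closed walk so that it visits each $o_i$ once. Finally, choose a link $a_ia'_i$ in each cluster and reattach the two edges at $o_i$ to $a_i$ and $a'_i$, which adds at most 2 per cluster. The resulting set $\Phi$ satisfies (i), and
\[
c(\Phi)\le\tsp{G}-\sum_{i=1}^m\left(\tsp{Y_i}-3^{d+1}-2\right).
\]
Now (ii) follows from~\eqref{saving}. \qed
\end{proof}

We call $a_i$ and $a'_i$ the \emph{ends} of $Y_i$. To \emph{freeze} a cluster is to choose a Hamiltonian path between its ends. An \emph{assignment} $\pi$ freezes some of the clusters, and its \emph{completions} are the tours obtained from (i) by freezing the rest. Let $Q(\pi)$ be the set of $x\in\SEP$ that agree with these completions on every edge that is not inside an unfrozen cluster.

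\section{Cutting Planes}\label{sec:cuts}

Fix an integer $t\ge2$, which will measure the strength of the relaxation. Choose an even $k$ so large that
\begin{equation}\label{k}
7200k^2(2/3)^{k/2}<\tfrac13\quad\text{and}\quad t\left\lceil\sqrt{2t^3k}\,\right\rceil+4\sqrt{tk}\le k/2.
\end{equation}
Consider an instance as in Proposition~\ref{prop:plant}, and an assignment $\pi$ that freezes at most $m/(2\sigma)$ clusters. (Frozen clusters are needed only in Section~\ref{sec:branch}.)

Let $B_1,\dots,B_M$ be the bearings in the unfrozen clusters. Given $z^1,\dots,z^M\in\Z_3^k$, let $F(z^1,\dots,z^M)$ consist of $\Phi$, the frozen paths, the links other than $a_ia'_i$ of each unfrozen cluster $Y_i$, and the edges of $F_{z^b}$ in each $B_b$. This 2-factor has one \emph{main cycle}, which passes through every bearing, and $M$ inner cycles. A frozen path costs less than $\sigma$, so
\begin{equation}\label{cheap}
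c\left(F(z^1,\dots,z^M)\right)\le\tsp{G}-m/2.
\end{equation}

Our fractional solutions move all bearings in unison. For a random vector $z\in\Z_3^k$ with marginals $y_{ij}=\Pr[z_i=j]$, let
\[
x(y)\coloneqq\Ex\,F(z,\dots,z).
\]
The presence of an edge depends on at most one block of one bearing. Hence $x(y)$ depends only on $y$, and it is affine in $y$. Define the \emph{bias} of $y$ by
\[
\rho(y)\coloneqq\sum_{i=1}^k\Big(1-3\min_{j}y_{ij}\Big),\qquad\text{and let}\qquad K_r\coloneqq\{x(y)\mid\rho(y)\le r\}.
\]
The set $K_0$ consists of one point $x^*$, given by the uniform distribution.

A \emph{subcube} $C\subseteq\Z_3^k$ is obtained by fixing some coordinates and leaving the others \emph{free}. Write $y_C$ for the marginals of the uniform distribution on $C$. The \emph{shift} $\tau\colon C\to C$ adds one to every free coordinate, so the uniform distribution on any orbit $\{z,\tau z,\tau^2z\}$ also has marginals $y_C$.

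\begin{lemma}\label{lem:hull}
For an integer $r\ge0$, every point of $K_r$ is a convex combination of points $x(y_C)$, where $C$ has at most $r$ fixed coordinates.
\end{lemma}

\begin{proof}
Let $\rho_i=1-3\min_j y_{ij}$. The $i$-th marginal is a mixture of the uniform distribution, with weight $1-\rho_i$, and some distribution $y'_i$. The vector $(\rho_i)\in[0,1]^k$ has sum at most $r$, so it is the mean of a random 0,1-vector with at most $r$ ones. Fix the coordinates of these ones, drawing their values from the $y'_i$. The resulting random subcube has $\Ex\,y_C=y$. \qed
\end{proof}

\subsection{Laminar Inequalities}

We treat the classical handle-and-tooth inequalities together, using a class in the spirit of Naddef's binested inequalities~\cite{naddef}.

\begin{definition}\label{def:lam}
Let $\cH$ (handles) and $\cT$ (teeth) be two laminar families of nonempty proper subsets of $V$, with weights $\alpha_H,\beta_T\ge0$. For each handle $H$, let $\cT_H\subseteq\cT$ consist of an odd number of pairwise disjoint teeth. Suppose that, for every partition of a tooth $T$ into $p$ nonempty parts, the handles $H$ with $T\in\cT_H$ that split no part have total weight at most $(p-1)\beta_T$. The associated laminar inequality is
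\begin{equation}\label{lam}
\sum_{H\in\cH}\alpha_H\,x(\delta(H))+\sum_{T\in\cT}\beta_T\,x(\delta(T))\ge\sum_{H\in\cH}\alpha_H(|\cT_H|+1)+2\sum_{T\in\cT}\beta_T.
\end{equation}
The set of points of $\SEP$ that satisfy all laminar inequalities is denoted $\LAM$.
\end{definition}

An SEC is the case of one tooth and no handle. A comb inequality is the case of unit weights and one handle that splits an odd number of disjoint teeth. Clique tree, bipartition, path, and star inequalities are also laminar, as checked in Appendix~\ref{app:cuts}.

Given a 2-factor $F$, say that a handle $H$ is \emph{missed} at $T\in\cT_H$ if no edge of $F$ with both ends in $T$ crosses $H$. Partition each tooth $T$ into \emph{pieces}, where two vertices share a piece if they belong to exactly the same handles missed at $T$.

\begin{lemma}\label{lem:valid}
A 2-factor $F$ satisfies~\eqref{lam} if every piece is crossed by an edge of $F$. In particular, every tour satisfies~\eqref{lam}.
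\end{lemma}

\begin{proof}
Let $x=F$, and recall that $x(\delta(S))$ is even for every $S$. Suppose that $T$ has $p_T$ pieces and that $H$ is missed at $\mu_H$ teeth. No edge of $F$ joins two pieces of $T$, so $x(\delta(T))\ge2p_T$. The teeth in $\cT_H$ are disjoint, so $x(\delta(H))\ge|\cT_H|-\mu_H$. Using parity when $\mu_H=0$, we get $x(\delta(H))\ge|\cT_H|+1-2\mu_H$. A handle missed at $T$ splits no piece of $T$, so Definition~\ref{def:lam} gives $\sum_H\alpha_H\mu_H\le\sum_T\beta_T(p_T-1)$. Combining these bounds gives~\eqref{lam}. \qed
\end{proof}

An inequality may involve all $M$ bearings, but its handles and teeth have few distinct intersections with any one of them. We can therefore write our point as an average of 2-factors that satisfy the inequality, choosing them bearing by bearing.

\begin{lemma}\label{lem:lam}
$K_{k/2}\subseteq\LAM$.
\end{lemma}

\begin{proof}
The degree constraints and bounds hold for any average of 2-factors. By Lemma~\ref{lem:hull}, it remains to show that $x(y_C)$ satisfies a given laminar inequality when $C$ has at least $k/2$ free coordinates.

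Consider a bearing $B_b$. A laminar family on its fewer than $30k$ vertices has fewer than $60k$ nonempty members. So there are at most $3600k^2$ nonempty sets of the form $U=T\cap H\cap B_b$, with $T\in\cT$ and $H\in\cH\cup\{V\}$. Call $z\in C$ \emph{bad} for $B_b$ if it is carved from one of these sets, for one of the two rings. By Lemma~\ref{lem:carve}, the bad vectors form a fraction at most $7200k^2(2/3)^{k/2}<1/3$ of $C$. Hence some orbit $\{z^b,\tau z^b,\tau^2z^b\}$ has no bad vector.

The three 2-factors $F(\tau^jz^1,\dots,\tau^jz^M)$, for $j=0,1,2$, have average $x(y_C)$. By Lemma~\ref{lem:valid}, it suffices to show that each of them crosses all of its pieces. Suppose that one of them has an uncrossed piece $R$ of a tooth $T$. Then $R$ is a union of some, but not all, of its cycles. So, for some $b$, the set $R$ contains exactly one of the main cycle and the inner cycle of $B_b$. That is, $R\cap B_b=W_{\tau^jz^b}$ for one of the rings.

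Every handle missed at $T$ contains $R$ or is disjoint from it. Those containing $R$ form a chain; let $H$ be the smallest, or $H=V$ if there are none. Then $R$ is obtained from $T\cap H$ by removing the missed handles that are disjoint from $R$. None of these is crossed by an edge of the 2-factor inside $T$. Thus $\tau^jz^b$ is carved from $T\cap H\cap B_b$, so it is bad, a contradiction. \qed
\end{proof}

\subsection{Disjunctive Cuts and the Lasserre Hierarchy}

A \emph{$t$-term disjunction} consists of closed convex sets $D_1,\dots,D_t\subseteq\mathbb{R}^E$ whose union contains every 2-factor. For a compact convex set $P\subseteq[0,1]^E$, one round of disjunctive cuts gives
\[
\Dis_t(P)\coloneqq\bigcap_{D_1,\dots,D_t}\operatorname{conv}\big((P\cap D_1)\cup\dots\cup(P\cap D_t)\big),
\]
where the intersection is over all $t$-term disjunctions. Already $t=2$ gives all split cuts, and hence all Chv\'atal--Gomory cuts, with no restriction on support or coefficients. These include the domino-parity inequalities~\cite{letchford}. A larger constant $t$ gives the local cuts of~\cite{local} on any bounded number of shrunk vertices; see Appendix~\ref{app:cuts}.

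\begin{lemma}\label{lem:dis}
Let $\Delta=\lceil\sqrt{2t^3k}\,\rceil$, and let $r\ge\Delta$ be an integer. If $K_r\subseteq P$, then $K_{r-\Delta}\subseteq\Dis_t(P)$.
\end{lemma}

\begin{proof}
Fix a disjunction and, by Lemma~\ref{lem:hull}, a subcube $C$ with at most $r-\Delta$ fixed coordinates. Label each $z\in C$ by a term that contains $F(z,\dots,z)$. The triple of labels of $z,\tau z,\tau^2z$ is constant on some $A\subseteq C$ with $|A|\ge|C|/t^3$. Let $y^0,y^1,y^2$ be the marginals of the uniform distributions on $A,\tau A,\tau^2A$. Their average is $y_C$, and each $x(y^j)$ lies in a single term by convexity. It remains to show that $x(y^j)\in P$. The three biases are equal, so it suffices to prove $\rho(y^0)\le r$.

For each free coordinate $i$, let $j_i$ minimize $y^0_{ij}$, and put
\[
Z=\sum_{i\text{ free}}\big(1-3\cdot\mathbf{1}[z_i=j_i]\big).
\]
Under the uniform distribution on $C$, the summands are independent, with mean 0 and variance 2. Hence $(\Ex_AZ)^2\le\Ex_AZ^2\le t^3\,\Ex_CZ^2\le2t^3k$. The free coordinates contribute exactly $\Ex_AZ\le\Delta$ to $\rho(y^0)$, and the fixed ones contribute at most $r-\Delta$. \qed
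\end{proof}

Level $t$ of the Lasserre hierarchy, denoted $\Las_t(P)$, is the set of points $(\Lambda(x_e))_{e\in E}$, where $\Lambda$ is a linear functional on polynomials of degree at most $2t+2$, modulo $x_e^2=x_e$, such that:
\begin{itemize}
\item $\Lambda(1)=1$, and $\Lambda(f^2)\ge0$ whenever $\deg f\le t+1$;
\item $\Lambda(f^2h)\ge0$ whenever $\deg f\le t$ and $h$ is affine and nonnegative on $P$.
\end{itemize}
This hierarchy refines those of Sherali--Adams and Lov\'asz--Schrijver~\cite{laurent}.

\begin{lemma}\label{lem:las}
If $K_r\subseteq P$ for some $r\ge4\sqrt{tk}$, then $x^*\in\Las_t(P)$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the expected value at $F(z,\dots,z)$, for uniform $z\in\Z_3^k$. Only the last condition needs proof. View $f$ as a function of $z$. We may assume that $\|f\|^2\coloneqq\Ex f^2=1$. Let $y$ be the marginals of the distribution with density $f^2$. Then $\Lambda(f^2h)=h(x(y))$, so it suffices to show that $\rho(y)\le4\sqrt{tk}$.

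Let $f_i$ be the average of $f$ over coordinate $i$, so $\|f_i\|\le1$. Since $f$ is a sum of functions of at most $t$ coordinates each, its Fourier expansion uses only characters that involve at most $t$ coordinates. The function $f-f_i$ retains those that involve $i$, so Parseval's identity gives $\sum_i\|f-f_i\|^2\le t$. For $\psi=1-3\cdot\mathbf{1}[z_i=j]$, we have $|\psi|\le2$ and $\Ex[f_i^2\psi]=0$. Therefore
\[
1-3y_{ij}=\Ex[f^2\psi]=\Ex[(f-f_i)(f+f_i)\psi]\le4\|f-f_i\|.
\]
Maximize over $j$, sum over $i$, and apply the Cauchy--Schwarz inequality. \qed
\end{proof}

We can now define the relaxation. For a subproblem $N$, let $P_N$ be the set of points of $\LAM$ that satisfy $N$. Apply $t$ rounds of disjunctive cuts, followed by level $t$ of the Lasserre hierarchy:
\[
\LB_t(N)\coloneqq\inf\big\{c^\top x\;\big|\;x\in\Las_t\big(\Dis_t^{\,t}(P_N)\big)\big\}.
\]

\begin{proposition}\label{prop:bound}
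If $\pi$ freezes at most $m/(2\sigma)$ clusters and every point of $Q(\pi)$ satisfies $N$, then $\LB_t(N)\le\tsp{G}-m/2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:lam}, the points of $K_{k/2}$ lie in $\LAM\subseteq\SEP$. By their construction they then lie in $Q(\pi)$, so $K_{k/2}\subseteq P_N$. Apply Lemma~\ref{lem:dis} a total of $t$ times and then Lemma~\ref{lem:las}, as~\eqref{k} permits. This shows that $x^*$ is feasible, and its cost is bounded by~\eqref{cheap}. \qed
\end{proof}

\begin{theorem}\label{thm:gap}
For all $d,t\ge2$, there is an $\eps>0$ such that, for large $n$, a random instance in dimension $d$ has $\LB_t(\emptyset)\le(1-\eps)\tsp{G}$ with probability at least $1-e^{-\eps n}$. In particular, the same bound holds for the LP~\eqref{lp} with all comb inequalities added.
\end{theorem}

\begin{proof}
Apply Propositions~\ref{prop:plant} and~\ref{prop:bound} with no frozen clusters. By~\eqref{few}, we have $m/2\ge\frac{\gamma}{2C_d}\tsp{G}$. \qed
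\end{proof}

\section{Branching}\label{sec:branch}

A branching set $S$ may be large and may meet every cluster. The next lemma shows that it can nevertheless restrict at most two of them.

\begin{lemma}\label{lem:branch}
Consider an assignment $\pi$ and a branching constraint on a set $S$.
\begin{enumerate}
\item[(a)] If all completions of $\pi$ satisfy it, then all points of $Q(\pi)$ do.
\item[(b)] If some but not all completions satisfy it, then $S$ splits at most two clusters.
\end{enumerate}
\end{lemma}

\begin{proof}
On $Q(\pi)$, the quantity $x(\delta(S))$ equals a constant plus $\sum_i\phi_i(x)$. Here $i$ ranges over the unfrozen clusters that $S$ splits, and $\phi_i(x)$ is the weight of the edges inside $Y_i$ that cross $S$. Call $Y_i\cap S$ and $Y_i\setminus S$ the \emph{sides}. Let $\ell_i=1$ if the ends of $Y_i$ are on different sides, and $\ell_i=2$ otherwise. Some side contains exactly $2-\ell_i$ ends, and its SEC reads $\phi_i(x)+2-\ell_i\ge2$. Thus $\phi_i(x)\ge\ell_i$, and some Hamiltonian path between the ends attains this value. So the minimum of $x(\delta(S))$ over $Q(\pi)$ is attained by a completion. This proves (a) for $x(\delta(S))\ge4$.

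Now suppose that all completions have $x(\delta(S))=2$. Then, for each $i$ in the sum, every Hamiltonian path between the ends of $Y_i$ crosses $S$ exactly $\ell_i$ times. We claim that some side is a single vertex or the pair of ends. If not, each side has at least two vertices, including a non-end. When $\ell_i=1$, a path can start at $a_i$, visit a non-end on the other side, and return to a non-end on the first side, so it crosses at least three times. When $\ell_i=2$, it can do the same and then visit a second non-end on the other side, so it crosses at least four times. This proves the claim. For a side as in the claim, the degree constraints give $\phi_i(x)\le\ell_i$. Hence $x(\delta(S))$ is constant on $Q(\pi)$, which finishes (a).

In (b), some completion has $x(\delta(S))=2$, because this quantity is positive and even for tours. Every split cluster contributes at least one to it. \qed
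\end{proof}

We now prove the bound on the number of subproblems.

\begin{theorem}\label{thm:branch}
For all $d,t\ge2$, there is an $\eps>0$ such that, for large $n$, a random instance in dimension $d$ has the following property with probability at least $1-e^{-\eps n}$. Every cover with fewer than $2^{\eps n}$ members contains a subproblem $N$ with $\LB_t(N)\le(1-\eps)\tsp{G}$.
\end{theorem}

\begin{proof}
Take an instance as in Proposition~\ref{prop:plant}, with $k$ as in~\eqref{k}. Each cluster can be frozen in $q=(\sigma-2)!$ ways. Put
\[
\xi=\frac{1}{6\sigma q^2}\qquad\text{and}\qquad\eps=\min\Big\{\xi\gamma,\ \frac{\gamma}{2C_d}\Big\}.
\]
Freeze all clusters independently and uniformly at random. The cover has fewer than $e^{\xi m}$ members, so the resulting tour satisfies some fixed member $N$ with probability at least $e^{-\xi m}$. We construct an assignment that freezes few clusters and whose completions all satisfy $N$.

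Call a constraint of $N$ \emph{live} if the random tour can violate it. By Lemma~\ref{lem:branch}(b), a live constraint depends only on the one or two clusters that its set splits. Take a maximal collection of live constraints with pairwise disjoint sets of split clusters, say of size $r$. They fail independently, each with probability at least $q^{-2}$. So $e^{-\xi m}\le(1-q^{-2})^r$, and $r\le\xi q^2m$. Freeze their at most $2r$ clusters in such a way that $N$ still holds with conditional probability at least $e^{-\xi m}$.

By maximality, every live constraint now depends on at most one unfrozen cluster. Thus $N$ just forbids certain paths in certain unfrozen clusters. If $r'$ clusters have a forbidden path, then $e^{-\xi m}\le(1-q^{-1})^{r'}$, so $r'\le\xi qm$. Freeze each of them with a path that is not forbidden.

The resulting assignment $\pi$ freezes at most $2r+r'\le3\xi q^2m=m/(2\sigma)$ clusters, and all of its completions satisfy $N$. By Lemma~\ref{lem:branch}(a), so do all points of $Q(\pi)$. Proposition~\ref{prop:bound} and~\eqref{few} give $\LB_t(N)\le\tsp{G}-m/2\le(1-\eps)\tsp{G}$. \qed
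\end{proof}

Consequently, a search tree has at least $2^{\eps n}$ leaves if it branches on edges or sets and the bound at each leaf $N$ is at most $\LB_t(N)$. This holds for every choice of branching sets, even if an optimal tour is supplied in advance. Cuts inherited from ancestors are allowed, as long as they are derived from the laminar inequalities and branching constraints in at most $t$ rounds altogether. Reduced-cost fixing amounts to an edge branching with one child pruned, so it saves at most a factor $O(n^2)$. In particular, the $a\cdot b^{\sqrt n}$ growth observed in~\cite{hs} cannot continue indefinitely for any solver of this kind.

Theorem~\ref{thm:branch} is tight up to the constant in the exponent. The proof of the matching bound is in Appendix~\ref{app:upper}.

\begin{proposition}\label{prop:upper}
With probability at least $1-e^{-n}$, a random instance has a search tree with $2^{O(n)}$ nodes that branches on edges and in which the LP~\eqref{lp} at every leaf is infeasible or has value at least $\tsp{G}$.
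\end{proposition}

\section{Conclusion and Future Work}

On random Euclidean instances, the comb inequalities and their classical generalizations leave a constant-factor gap, even when strengthened by cuts of bounded rank and by the Lasserre hierarchy. Closing this gap by edge or set branching takes $2^{\Theta(n)}$ nodes. Our constants are extremely small, so the results do not predict running times at practical sizes. Nor do we claim that the model captures every feature of Concorde.

Several questions remain. How quickly does the gap shrink as $t$ grows? Do random instances require superpolynomial size when cuts of unbounded rank, or branching on arbitrary split disjunctions, are allowed? Gadgets of constant size seem unlikely to answer the second question, since each can then be dealt with separately.

\begin{thebibliography}{99}

\bibitem{local} Applegate, D., Bixby, R., Chv\'atal, V., Cook, W.: TSP cuts which do not conform to the template paradigm. In: Computational Combinatorial Optimization, pp. 261--303. Springer (2001)

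\bibitem{abcc} Applegate, D., Bixby, R., Chv\'atal, V., Cook, W.: The Traveling Salesman Problem: A Computational Study. Princeton University Press (2006)

\bibitem{bbkk} de Berg, M., Bodlaender, H.L., Kisfaludi-Bak, S., Kolay, S.: An ETH-tight exact algorithm for Euclidean TSP. SIAM J. Comput. 52 (2023)

\bibitem{bc} Boyd, S.C., Cunningham, W.H.: Small travelling salesman polytopes. Math. Oper. Res. 16 (1991)

\bibitem{cch} Chv\'atal, V., Cook, W., Hartmann, M.: On cutting-plane proofs in combinatorial optimization. Linear Algebra Appl. 114/115 (1989)

\bibitem{cfn} Cornu\'ejols, G., Fonlupt, J., Naddef, D.: The traveling salesman problem on a graph and some related integer polyhedra. Math. Program. 33 (1985)

\bibitem{dfj} Dantzig, G., Fulkerson, R., Johnson, S.: Solution of a large-scale traveling-salesman problem. Oper. Res. 2 (1954)

\bibitem{ddm} Dey, S.S., Dubey, Y., Molinaro, M.: Lower bounds on the size of general branch-and-bound trees. Math. Program. 198 (2023)

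\bibitem{few} Few, L.: The shortest path and the shortest road through $n$ points. Mathematika 2 (1955)

\bibitem{fleischmann} Fleischmann, B.: A new class of cutting planes for the symmetric travelling salesman problem. Math. Program. 40 (1988)

\bibitem{fp} Frieze, A., Pegden, W.: Separating subadditive Euclidean functionals. Random Struct. Algorithms 51 (2017). arXiv:1501.01944

\bibitem{gb} Goemans, M.X., Bertsimas, D.J.: Probabilistic analysis of the Held and Karp lower bound for the Euclidean traveling salesman problem. Math. Oper. Res. 16 (1991)

\bibitem{gp} Gr\"otschel, M., Pulleyblank, W.R.: Clique tree inequalities and the symmetric travelling salesman problem. Math. Oper. Res. 11 (1986)

\bibitem{hs} Hoos, H.H., St\"utzle, T.: On the empirical scaling of run-time for finding optimal solutions to the travelling salesman problem. Eur. J. Oper. Res. 238 (2014)

\bibitem{kw} Kaibel, V., Weltge, S.: Lower bounds on the sizes of integer programs without additional variables. Math. Program. 154 (2015)

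\bibitem{laurent} Laurent, M.: A comparison of the Sherali--Adams, Lov\'asz--Schrijver, and Lasserre relaxations for 0--1 programming. Math. Oper. Res. 28 (2003)

\bibitem{letchford} Letchford, A.N.: Separating a superclass of comb inequalities in planar graphs. Math. Oper. Res. 25 (2000)

\bibitem{lovasz} Lov\'asz, L.: Graphs and Geometry. American Mathematical Society (2019)

\bibitem{mcd} McDiarmid, C.: On the method of bounded differences. In: Surveys in Combinatorics. Cambridge University Press (1989)

\bibitem{naddef} Naddef, D.: The binested inequalities for the symmetric traveling salesman polytope. Math. Oper. Res. 17 (1992)

\bibitem{ps} Pegden, W., Sevekari, A.: Comb inequalities for typical Euclidean TSP instances. arXiv:2012.00292 (2020)

\bibitem{vb} Vercesi, E., Buchanan, A.: TSP instances that require exponentially many subtour elimination constraints. arXiv preprint (November 2026)

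\end{thebibliography}

\appendix

\section*{Appendix}

\section{Classical Cuts}\label{app:cuts}

\paragraph{Clique tree and bipartition inequalities~\cite{gp,bc}.}
In cut form, these are the inequalities~\eqref{lam} with pairwise disjoint handles of weight one and pairwise disjoint teeth. Here $\cT_H$ is the odd family of teeth that meet $H$, and no tooth lies inside a handle. A tooth that has a vertex outside all handles has weight one; in a clique tree, every tooth is of this kind. Any other tooth has weight $h/(h-1)$, where $h\ge2$ is the number of handles that it meets.

Partition a tooth $T$ into $p$ parts, and suppose that $j$ handles meet $T$ and split no part. These handles contain disjoint nonempty sets of parts. If they do not cover $T$, then $j\le p-1\le(p-1)\beta_T$. If they do, then $j=h\le p$, so $j=(h-1)\beta_T\le(p-1)\beta_T$. Thus Definition~\ref{def:lam} applies.

\paragraph{Path and star inequalities~\cite{cfn,fleischmann}.}
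These have the form~\eqref{lam}, where the handles form a chain, the teeth are pairwise disjoint and odd in number, every handle splits every tooth, and $\cT_H=\cT$. The weights satisfy the interval property: handles that have the same intersection with a tooth $T$ have total weight at most $\beta_T$.

Partition $T$ into $p$ parts. The handles that split no part meet $T$ in a chain of nonempty proper unions of parts. Such a chain has at most $p-1$ distinct members, so these handles have total weight at most $(p-1)\beta_T$.

\paragraph{Local cuts~\cite{local}.}
Partition $V$ into nonempty sets $V_1,\dots,V_p$, and let $\bar x_{ij}$ be the total weight of the edges between $V_i$ and $V_j$. A local cut is an inequality in $\bar x$ with nonnegative coefficients, in $\ge$ form, that holds for all connected multigraphs on $\{1,\dots,p\}$ with even degrees.

Form a disjunction with one term $\{x\mid\bar x\ge\omega\}$ for each such multigraph $\omega$ with multiplicities at most two, and one term $\{x\mid x(\delta(S))\le0\}$ for each nonempty proper union $S$ of the $V_i$. Shrinking the $V_i$ turns a 2-factor into a multigraph with even degrees. If it is connected, then deleting pairs of parallel edges leaves some $\omega$. Otherwise the 2-factor lies in a term of the second kind. The cut holds on the terms of the first kind, and those of the second kind do not meet $\SEP$. So the cut is valid for $\Dis_t(P)$ whenever $P\subseteq\SEP$ and $t\ge3^{\binom p2}+2^p$.

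\section{Upper Bound Proof}\label{app:upper}

\begin{proof}[of Proposition~\ref{prop:upper}]
Grow a path of edges fixed to one, starting at the first sample point. Stop if the path is Hamiltonian or longer than $C_dn$. In both cases the LP is infeasible or has value at least $\tsp{G}$, using~\eqref{few} in the second. Otherwise, branch in turn on the edges from the last vertex of the path to the unvisited vertices. The branch $x_e=1$ extends the path, and the branch $x_e=0$ moves on to the next edge. If all these edges are fixed to zero, then the SEC for the vertex set of the path cannot hold, so the LP is infeasible.

Each path of length at most $C_dn$ from the first sample point accounts for at most $n$ branchings. The scaled points have density $1/(10^dn)$. Let $\kappa=10^{-d}\int_{\mathbb{R}^d}e^{-\|v\|}\,dv$. Integrating out one vertex at a time shows that a given path with $j$ edges has $\Ex\,e^{-\mathrm{length}}\le(\kappa/n)^j$. The expected number of paths in question is therefore at most
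\[
\sum_{j=0}^{n-1}n^j\,e^{C_dn}(\kappa/n)^j=2^{O(n)}.
\]
By Markov's inequality, their number exceeds $e^n$ times this bound with probability at most $e^{-n}$. \qed
\end{proof}

\end{document}
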